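\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title[A real-variable proof of a crystalline-type formula]
{A short real-variable proof of Tselishchev's crystalline-type formula and of its application to tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tselishchev recently found a set $\Lambda\subset\R$ of unbounded density for which $\ft{\delta}_\Lambda$ is a multiple of $\delta_0''$ plus a measure carried by three arithmetic progressions. His proof is based on contour integration. We deduce the same formula from the fact that an interval tiles a half-line: this gives convolution equations for $\delta_\Lambda$, from which $\ft{\delta}_\Lambda$ is found by division. His tiling theorem follows by differentiating one of these equations.
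\end{abstract}

\maketitle

\section{Introduction}

\subsection{A crystalline-type measure with unit masses}

A tempered distribution on $\R$ is called a crystalline measure if both it and its Fourier transform are measures with locally finite support. We use the normalization $\ft{f}(t)=\int_\R f(x)e^{-2\pi itx}\,dx$, and for a locally finite set $A$ we write $\delta_A=\sum_{x\in A}\delta_x$.

The model example is given by the Poisson formula $\ft{\delta}_\Z=\delta_\Z$. Let us recall one of its standard proofs, because we are going to imitate it. The unit interval tiles the line, so
\[
\mathbf{1}_{[-1/2,1/2)}*\delta_\Z=1,\qquad\text{and hence}\qquad \frac{\sin\pi t}{\pi t}\cdot\ft{\delta}_\Z=\delta_0 .
\]
Dividing, we get $\ft{\delta}_\Z=\delta_0$ on $(-1,1)$. Since $e^{2\pi ix}\delta_\Z=\delta_\Z$, the distribution $\ft{\delta}_\Z$ is $1$-periodic, and the formula follows.

Lev and Olevskii \cite{LO15} showed that all crystalline measures on $\R$ with uniformly discrete support and spectrum come from this example. Non-periodic examples with unit masses were found by Kurasov and Sarnak \cite{KS20}, and a simple construction by contour integration was given by Olevskii and Ulanovskii \cite{OU20}. The subject of this note is an example from \cite{Tse26} whose Fourier transform also contains a term with $\delta_0''$.

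Let $(\omega_1,\omega_2,\omega_3)=(1,\sqrt2,\sqrt3)$, and let
\begin{equation}\label{eq:lambda}
\Lambda_1=\Big\{\sum_{j=1}^3\big(n_j+\tfrac12\big)\omega_j:\ n_1,n_2,n_3\in\{0,1,2,\dots\}\Big\},
\qquad \Lambda=\Lambda_1\cup(-\Lambda_1).
\end{equation}
The numbers $\omega_j$ are rationally independent, so distinct triples $(n_1,n_2,n_3)$ give distinct points. Thus $\#(\Lambda\cap[-R,R])\asymp R^3$ for large $R$, and $\delta_\Lambda$ is tempered. We set
\[
P=\omega_1\omega_2\omega_3=\sqrt6,\qquad Q=\omega_1^2+\omega_2^2+\omega_3^2=6.
\]

\begin{thm}[{\cite[Theorem 1.1]{Tse26}}]\label{thm:cryst}
In $\SSS'(\R)$ we have
\begin{equation}\label{eq:main}
\ft{\delta}_\Lambda=-\frac{1}{8\pi^2P}\,\delta_0''-\frac{Q}{24P}\,\delta_0
+\sum_{j=1}^3\sum_{k\in\Z\setminus\{0\}}b_{j,k}\,\delta_{k/\omega_j},
\end{equation}
where
\begin{equation}\label{eq:coeff}
b_{j,k}=\frac{(-1)^{k+1}}{4\omega_j\prod_{l\neq j}\sin(\pi k\omega_l/\omega_j)}.
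\end{equation}
The convergence is unconditional: applied to any Schwartz function, the series converges absolutely. In particular,
\begin{equation}\label{eq:support}
\supp\ft{\delta}_\Lambda=\Z\cup\tfrac{1}{\sqrt2}\Z\cup\tfrac{1}{\sqrt3}\Z.
\end{equation}
\end{thm}

The numbers $b_{1,k},b_{2,k},b_{3,k}$ are denoted by $b_k,c_k,d_k$ in \cite{Tse26}. Our contribution is a simpler proof of this theorem.

\medskip

\textbf{Remarks.} 1. The proof in \cite{Tse26} follows \cite{OU20}. A test function is continued to $\C$, divided by $\prod_j\sin(\pi\omega_jz)$ and integrated over a sequence of rectangles avoiding the poles. The limit is then evaluated twice: by residues, and by series expansions and shifts of the contour. The proof below stays on the real line and divides only by smooth functions on intervals where they do not vanish. So it needs no contours, residues, regularization or boundary values of analytic functions. The one step shared with \cite{Tse26} is the bound $b_{j,k}=O(k^2)$, which makes the series converge.

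2. The set $\Lambda_1$ is the spectrum of a quantum harmonic oscillator with frequencies $\omega_j$, and \eqref{eq:main} is closely related to the exact trace formulas of Brack and Jain \cite{BJ95}. For two frequencies, a derivation by residues is described in \cite[Section II]{DI07}. A semiclassical derivation which starts, as we do, from a convolution of one-dimensional spectra and from the Poisson formula is given in \cite[Appendix C]{KB03}.

3. Our ingredients are known. For integer $\omega_j$, and with multiplicities counted, the identities \eqref{eq:half} below are centered forms of the relations of Dahmen and Micchelli between partition functions, box splines and truncated powers; see \cite{DM88} and \cite[Section 2.5]{Len14}. Extracting information on $\ft{\delta}_\Lambda$ from a convolution equation is a usual device in tiling problems \cite{KL96,KL21}. What we observe is that, after symmetrization, these identities determine $\ft{\delta}_\Lambda$ completely.

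4. Sections~\ref{sec:conv} and \ref{sec:div} do not use the particular values of $\omega_j$. They therefore prove \eqref{eq:main} on test functions from $C_c^\infty(\R)$ for \emph{all} rationally independent positive $\omega_1,\omega_2,\omega_3$, however fast the coefficients grow. This case was left aside in the first remark after \cite[Theorem 1.1]{Tse26}.

\subsection{The application to translational tiling}

We say that $f\in L^1(\R)$ tiles at level $w$ with a locally finite set $A$ if $\sum_{a\in A}f(x-a)$ converges absolutely to $w$ for almost every $x$. Suppose that $f$ is nonzero and compactly supported. If $A$ has bounded density, that is, $\sup_x\#(A\cap[x,x+1))<\infty$, then $A$ has to be a finite union of arithmetic progressions \cite{LM91,KL96}. Kolountzakis and Lev \cite[Section 6.3]{KL21} asked whether such an $f$ can tile with a set of unbounded density. The set \eqref{eq:lambda} has cubic growth, so the next theorem gives a positive answer.

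\begin{thm}[{\cite[Theorem 1.2]{Tse26}}]\label{thm:tiling}
For each $w\in\C$ there is a nonzero $f\in C_c^\infty(\R)$ such that $\sum_{\lambda\in\Lambda}f(x-\lambda)=w$ for all $x\in\R$.
\end{thm}

\textbf{Remark.} In \cite{Tse26} this is derived from Theorem~\ref{thm:cryst}, and it is pointed out that a direct verification is possible. Section~\ref{sec:tiling} is such a verification, for the same functions up to normalization.

\subsection{Usage of Large Language Models}

The proof in this note was found and written up by a language model (Claude). According to \cite{Tse26}, the example itself was found by ChatGPT, with a proof different from the one printed there. That proof is not reproduced in \cite{Tse26}, and we have not been able to compare ours with it.

\section{Computation of $\ft{\delta}_\Lambda$ by division: the proof of Theorem~\ref{thm:cryst}}

We use two textbook facts about distributions \cite[Sections 2.2 and 7.1]{Hor90}. First, two tempered distributions which agree in a neighborhood of every point are equal (by a partition of unity and the density of $C_c^\infty$ in $\SSS$). Second, $\ft{\nu*T}=\ft{\nu}\cdot\ft{T}$ for every compactly supported measure $\nu$ and every $T\in\SSS'(\R)$.

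\subsection{Convergence of the series}

As in \cite{Tse26}, this follows from Liouville's argument. Let $\theta=\omega_l/\omega_j$ with $l\neq j$. Then $\theta$ is irrational, $0<\theta<2$ and $6\theta^2\in\Z$. If $k$ is a nonzero integer and $m$ is the integer nearest to $k\theta$, then
\[
\tfrac16\le|k^2\theta^2-m^2|\le 5|k|\,|k\theta-m|\le 5|k|\,|\sin\pi k\theta|.
\]
Hence $b_{j,k}=O(k^2)$, and $\sum_{j,k}|b_{j,k}F(k/\omega_j)|\le C\sup_t|t^4F(t)|$ for all $F\in\SSS(\R)$. So the right-hand side of \eqref{eq:main} converges unconditionally to a tempered distribution, and it suffices to check \eqref{eq:main} near each point of $\R$.

\subsection{Two convolution identities}\label{sec:conv}

Put
\[
\mu_j=\sum_{n\ge0}\delta_{(n+1/2)\omega_j},\qquad
\chi_j=\mathbf{1}_{[-\omega_j/2,\,\omega_j/2)},\qquad
H=\mathbf{1}_{[0,\infty)},
\]
so that $\chi_j'=\delta_{-\omega_j/2}-\delta_{\omega_j/2}$. All these are locally finite measures with supports bounded from the left. By Fubini's theorem, convolution of such measures is well defined, commutative and associative.

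By \eqref{eq:lambda} we have $\delta_{\Lambda_1}=\mu_1*\mu_2*\mu_3$. The intervals $[n\omega_j,(n+1)\omega_j)$, $n\ge0$, tile the half-line, which means that
\[
\chi_j*\mu_j=H,\qquad\text{and hence}\qquad \chi_j'*\mu_j=\delta_0.
\]
Therefore, with $B=\chi_1*\chi_2*\chi_3$,
\begin{equation}\label{eq:half}
B*\delta_{\Lambda_1}=H*H*H=\frac{x^2}{2}\,H,\qquad\quad
\chi_2'*\chi_3'*\delta_{\Lambda_1}=\mu_1.
\end{equation}
The $\chi_j$ are even as distributions and the $\chi_j'$ are odd, so both $B$ and $\chi_2'*\chi_3'$ are even. Adding to each identity in \eqref{eq:half} its reflection in the origin, we obtain
\begin{equation}\label{eq:whole}
B*\delta_\Lambda=\frac{x^2}{2},\qquad\quad
\chi_2'*\chi_3'*\delta_\Lambda=\delta_{\omega_1(\Z+1/2)}.
\end{equation}

Write $s_j(t)=\sin(\pi\omega_jt)$. Then $\ft{\chi_j}=s_j/(\pi t)$ and $\ft{\chi_j'}=2is_j$. We take Fourier transforms in \eqref{eq:whole}, using the Poisson formula for the progression $\omega_1(\Z+1/2)$:
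\begin{align}
\ft{B}\cdot\ft{\delta}_\Lambda&=-\frac{1}{8\pi^2}\,\delta_0'',\label{eq:origin}\\
-4s_2s_3\cdot\ft{\delta}_\Lambda&=\frac{1}{\omega_1}\sum_{k\in\Z}(-1)^k\delta_{k/\omega_1}.\label{eq:away}
\end{align}
By symmetry, \eqref{eq:away} also holds after any permutation of the indices $1,2,3$.

\subsection{Division}\label{sec:div}

Let $t_0\neq0$. The ratios $\omega_l/\omega_j$, $l\ne j$, are irrational, so at most one of the $s_j$ vanishes at $t_0$. After permuting the indices we may assume that $s_2s_3$ has no zeros in an open interval $I\ni t_0$. Dividing \eqref{eq:away} by $-4s_2s_3$, we get
\[
\ft{\delta}_\Lambda=\sum_{k:\ k/\omega_1\in I}b_{1,k}\,\delta_{k/\omega_1}\qquad\text{on } I.
\]
This is \eqref{eq:main} on $I$, because the terms at the origin and the terms with $j=2,3$ are located at zeros of $s_2s_3$.

It remains to consider the origin. The interval $J=\{t:|t|<1/\max_j\omega_j\}$ contains no point $k/\omega_j$ with $k\neq0$. On $J$ the function $1/\ft{B}$ is smooth, and
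\[
\frac{1}{\ft{B}(t)}=\prod_{j=1}^3\frac{\pi t}{\sin(\pi\omega_jt)}
=\frac1P\Big(1+\frac{\pi^2Q}{6}\,t^2+O(t^4)\Big).
\]
We multiply \eqref{eq:origin} by this function. Since $t^2\delta_0''=2\delta_0$, and a smooth function which is $O(t^4)$ annihilates $\delta_0''$, the result is
\[
\ft{\delta}_\Lambda=-\frac{1}{8\pi^2P}\,\delta_0''-\frac{Q}{24P}\,\delta_0\qquad\text{on } J.
\]
This proves \eqref{eq:main}. All its coefficients are nonzero and the three progressions meet only at $0$, so \eqref{eq:support} follows as well. \qed

\section{Application to tiling: the proof of Theorem~\ref{thm:tiling}}\label{sec:tiling}

Choose $\varphi\in C_c^\infty(\R)$ with $\int\varphi=1$, and let $g=\varphi*B\in C_c^\infty(\R)$. Convolving the first identity in \eqref{eq:whole} with $\varphi$ gives
\begin{equation}\label{eq:parabola}
\sum_{\lambda\in\Lambda}g(x-\lambda)=\int_\R\frac{(x-y)^2}{2}\,\varphi(y)\,dy=\frac{x^2}{2}+\alpha x+\beta,
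\qquad x\in\R,
\end{equation}
with some constants $\alpha,\beta$. The sum is locally finite, so it can be differentiated term by term.

\subsection{Case $w=0$}

Differentiating three times, we see that $f=g'''$ tiles at level $0$. If $f$ were zero, then $g$ would be a compactly supported polynomial, so $g=0$, contrary to \eqref{eq:parabola}.

\subsection{Case $w\neq0$}

Differentiating twice, we see that $f=wg''$ tiles at level $w$. In particular, $f$ is nonzero. \qed

\end{document}
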